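\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,esint,hyperref}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\RCD}{RCD}
\newcommand{\rrm}{r_{\Rm}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title[Compactness of Ricci flows with bounded scalar curvature]
{An elliptic proof of the compactness theorem for Ricci flows with bounded scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

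\begin{document}

\begin{abstract}
We give a short proof of Bamler's theorem that the time-slices of Ricci flows with bounded scalar curvature and entropy subconverge smoothly outside a set of codimension $4$, and of the accompanying $L^{p<4}$-bound on the inverse curvature radius.
The flow is used only to obtain three known inequalities on one time-slice, chiefly $|{\Ric}| \le C \rrm^{-1}$.
We show that these inequalities imply the result for arbitrary closed Riemannian manifolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

\subsection{Introduction}
By a theorem of Cheeger and Naber \cite{CN15}, a non-collapsed sequence of manifolds with uniformly bounded Ricci curvature subconverges to a space that is regular outside a closed set of codimension $4$.
Bamler \cite{Bam18} extended this conclusion to the time-slices of Ricci flows with bounded scalar curvature and entropy.
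From it he deduced a description of finite-time singularities and a Riemannian version of the Hamilton--Tian Conjecture.
Here we give a short proof of his compactness theorem.

The basic obstacle is that a time-slice of such a flow comes with no lower Ricci curvature bound.
In \cite{Bam18} this is overcome by passing to singular Ricci flat blow-up limits and rebuilding the theory of Cheeger, Colding and Naber on them \cite{Bam17}.
To show that the limits are regular enough for this takes a long analysis of $\mathcal L$-geodesics and of the reduced volume.
The proof of Chen and Wang \cite{CW20} in the K\"ahler case also goes through a class of singular spaces.
The later theory of \cite{Bam20} (see also \cite{FL25}) needs no scalar curvature bound, but is longer still.
Tian and Z.~Zhang \cite{TZ16} work directly on smooth time-slices.
They need an $L^p$-bound on $\Ric$ with $p > n/2$, which confines their method to low dimensions.
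The same restriction appears in \cite{HZ26}, where \cite{Bam18} is an input.

We will stay on one smooth time-slice, in every dimension.
Our starting point is the known inequality $|{\Ric}| \le C\rrm^{-1}$ for the curvature radius $\rrm$, which is one power better than scaling suggests.
If the set where $\rrm$ is small has codimension greater than $1$, this inequality yields the Morrey bound $\int_{B(x,r)} |{\Ric}| \le C r^{n-1}$.
Given the Morrey bound, a small conformal change produces a lower bound on the Bakry--\'Emery Ricci tensor.
Comparison geometry then applies, and it shows that the codimension is in fact $4$.
Thanks to the extra power, this circle of implications can be run as an induction over scales.

\subsection{Statement of the main results}
The terms used below are defined in section~\ref{sec:term}.

\begin{Theorem}[Compactness] \label{Thm:compact}
For any $n$ and $A < \infty$ there are $Y < \infty$ and $0 < r_0 \le 1$ with the following property.
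Let $(M_i, (g^i_t)_{t \in [-2,0]})$ be Ricci flows on closed $n$-manifolds, let $q_i \in M_i$, and assume:
\begin{enumerate}[label=(\roman*)]
\item $|R| \le \rho_i$ on $M_i \times [-2,0]$, where $0 < \rho_i \le A$.
\item $\nu[g^i_{-2}, 4] \ge -A$.
\end{enumerate}
Then a subsequence of $(M_i, g_0^i, q_i)$ converges to a pointed singular space $(\XX, q_\infty)$, and:
\begin{enumerate}[label=(\alph*)]
\item $\XX$ has singularities of codimension $4$.
\item $\XX$ is $Y$-regular at scales less than $r_0$.
\item If $\rho_i \to 0$, then $\XX$ is Ricci flat, has mild singularities and is $Y$-regular at scales less than $1$.
\end{enumerate}
\end{Theorem}

This is \cite[Theorem 1.4]{Bam18}, with two differences in wording.
First, $Y$-regularity is stated there at scales less than $1$ even if $\rho_i \not\to 0$.
However, the $\eps$-regularity theorem behind it \cite[Proposition 5.1, Corollary 5.2]{Bam18} assumes small scalar curvature, so the proof given there yields (b) and (c).
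We prove the same, and we make no claim about the scales in $[r_0,1)$ when $\rho_i \not\to 0$.
Second, mildness is phrased there for all starting points.
A geodesic inside the regular part can only start at a regular point, so we phrase it for those; Remark~\ref{Rem:sing} covers the others.

We also obtain \cite[Theorem 1.7]{Bam18}.

\begin{Theorem}[Curvature radius estimate] \label{Thm:Lp}
For any $n$, $A < \infty$ and $0 < p < 4$ there is a $C < \infty$ with the following property.
Let $(M, (g_t)_{t \in [-2,0]})$ be a Ricci flow on a closed $n$-manifold with $R \le A$ and $\nu[g_{-2},4] \ge -A$.
Then for all $t \in [-1,0]$, $x \in M$ and $0 < r \le 1$ we have, in the metric $g_t$,
\[ \int_{B(x,r)} |{\Rm}|^{p/2} \le \int_{B(x,r)} \rrm^{-p} \le C r^{n-p}. \]
\end{Theorem}

The applications to singularities and to the Hamilton--Tian Conjecture are deduced from these results in \cite[subsection 6.2]{Bam18}, and we do not repeat that step.

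Both theorems come from a statement in which no flow appears.
Fix $n \ge 3$ and a sequence of constants $\mathbf A = (A_0, A_1, \ldots)$, and write
\[ \rr := \min\{\rrm, 1\}. \]
For $\eps > 0$ let $\MM(\eps)$ be the class of closed Riemannian $n$-manifolds $(M,g)$ that satisfy:
\begin{enumerate}[label=(A\arabic*)]
\item $\Vert \phi \Vert_{L^{2n/(n-2)}}^2 \le A_0 \int_M (|\nabla \phi|^2 + \phi^2)$ for all $\phi \in H^1(M)$.
\item $|\nabla^m {\Rm}| \le A_m \rr^{-2-m}$ for all $m \ge 1$.
\item $|{\Ric}| \le \eps \, \rr^{-1}$.
\end{enumerate}

\begin{Theorem}[Static estimate] \label{Thm:static}
There are constants $\eps_* > 0$, $C_* < \infty$ and $E_p < \infty$ for $0 < p < 4$, depending only on $n$, $\mathbf A$ and, in the last case, $p$, with the following property.
If $(M,g) \in \MM(\eps)$ and $\eps \le \eps_*$, then for all $x \in M$ and $0 < r, s \le 1$:
\begin{enumerate}[label=(\alph*)]
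\item $\int_{B(x,r)} |{\Ric}| \le C_* \eps \, r^{n-1}$.
\item $|\{ \rr < sr \} \cap B(x,r)| \le E_p s^p r^n$.
\end{enumerate}
\end{Theorem}

\subsection{Outline of the proof}
Section~\ref{sec:prelim} contains what we quote.
From the theory of Ricci flow we need Perelman's monotonicity, Shi's estimates and the backward pseudolocality theorem of \cite{BZ17}; these show that time-slices satisfy (A1)--(A3).
From comparison geometry we need the basic facts on weighted manifolds and their limits, up to the splitting and volume cone theorems.
We use no result of \cite{Bam17,Bam18,Bam20}, nor the codimension $4$ theorem of \cite{CN15}.

In section~\ref{sec:apriori} we assume a Morrey bound on $\Ric$ and carry out the conformal change.
This device is due to Carron, Mondello and Tewodrose \cite{CMT23}, who use it for Kato bounds (see also \cite{CMT24}; bounds of Kato type were obtained for the K\"ahler--Ricci flow in \cite{TZq15}).
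We then prove $\eps$-regularity by Anderson's argument \cite{And90}, and the existence of regular points by a degree argument in the spirit of \cite{Col97}.

In section~\ref{sec:codim} we exclude singular cones of codimension less than $4$.
The method is the slicing argument of \cite{CN15}.
We give a complete proof, in a shortened form that tolerates a Ricci tensor which is small only in $L^1$.

In section~\ref{sec:main} the counting argument of \cite{CN13} gives the volume estimate, and an induction over scales removes the a priori assumption.
An induction over scales and the use of the orientation cover appear already in \cite{Bam18}.
The new point is that the induction can be run on the Morrey norm of $\Ric$, on the smooth manifold itself.
The conformal change also makes the properties of geodesics in the limit a consequence of volume comparison, as in \cite{CC00}.

\section{Terminology and conventions} \label{sec:term}

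\subsection{Terminology}
We write $|S|$ for Riemannian volume and $\omega_n$ for the volume of the unit ball in $\IR^n$.
Perelman's functionals are
\[ \mu[g,\tau] = \inf_{\Vert \phi \Vert_{L^2} = 1} \int_M \big( 4\tau |\nabla \phi|^2 + \tau R \phi^2 - \phi^2 \log \phi^2 \big) - \tfrac n2 \log (4\pi\tau) - n \]
and $\nu[g,\tau] = \inf_{0 < \tau' < \tau} \mu[g,\tau']$.
Along a Ricci flow, $\mu[g_t, \tau - t]$ is non-decreasing in $t$ \cite{Per02}.
The \emph{curvature radius} $\rrm(x)$ is the supremum of all $r$ such that $|{\Rm}| < r^{-2}$ on $B(x,r)$.
The function $\rr = \min\{\rrm,1\}$ is $1$-Lipschitz.
The next two definitions are those of \cite{Bam18}.

\begin{Definition}[singular spaces]
A \emph{singular space} $\XX = (X,d,\RR,g)$ is a complete, locally compact length space $(X,d)$ with an open, dense subset $\RR$ that is a smooth Riemannian $n$-manifold $(\RR,g)$.
It is required that $d|_\RR$ be the length metric of $g$, and that $r^{-n}|B(x,r) \cap \RR|$ lie between two positive constants for $x \in X$, $0 < r < 1$.
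On $\RR$ we define $\rrm$ using only balls contained in $\RR$, and we set $\rrm = 0$ elsewhere.
The space $\XX$
\begin{enumerate}[label=(\arabic*)]
\item is \emph{Ricci flat} if $\Ric_g = 0$;
\item has \emph{singularities of codimension $4$} if for all $p < 4$, $x \in X$ and $D < \infty$ there is an $E$ with $|\{\rrm < sr\} \cap B(x,r) \cap \RR| \le E s^p r^n$ for $0 < r < D$, $0 < s < 1$;
\item is \emph{$Y$-regular at scales less than $a$} if $|B(x,r) \cap \RR| > (\omega_n - Y^{-1}) r^n$ and $0 < r < a$ imply $\rrm(x) > Y^{-1} r$;
\item has \emph{mild singularities} if for each $x \in \RR$ there is a closed null set $Q_x \subset \RR$ such that every point of $\RR \setminus Q_x$ is joined to $x$ by a minimizing geodesic inside $\RR$.
\end{enumerate}
\end{Definition}

\begin{Definition}[convergence] \label{Def:conv}
We say that $(M_i,g_i,q_i)$ \emph{converges} to $(\XX,q_\infty)$ if there are open sets $U_1 \subset U_2 \subset \ldots$ exhausting $\RR$ and open embeddings $\Phi_i : U_i \to M_i$ such that:
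\begin{enumerate}[label=(\arabic*)]
\item $\Phi_i^* g_i \to g$ in $C^\infty_{\mathrm{loc}}(\RR)$.
\item $d(\Phi_i(q_i^*), q_i) \to 0$ for some $q_i^* \in U_i$ with $q_i^* \to q_\infty$.
\item For any $D, \delta > 0$ and large $i$, the map $\Phi_i$ changes distances in $U_i \cap B(q_\infty,D)$ by less than $\delta$, and $B(q_i,D)$ lies in the $\delta$-neighborhood of $\Phi_i(U_i)$.
\end{enumerate}
\end{Definition}

\subsection{Conventions}
Manifolds are connected and $n \ge 3$; on surfaces $R$ controls $\Rm$ and the theorems are immediate.
Unless we say otherwise, $c, C > 0$ depend only on $n$ and $\mathbf A$.
For a sequence of pointed manifolds $(M_i,g_i,q_i)$ we write $B_D = B(q_i,D)$, and a statement holds \emph{locally} if it holds on $B_D$ for each fixed $D$ as $i \to \infty$.
For a map $u = (u^1,\ldots,u^k)$ we write
\[ G(u) = (G_{ab}), \qquad G_{ab} = \langle \nabla u^a, \nabla u^b \rangle. \]

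\section{Preliminaries} \label{sec:prelim}

\subsection{Time-slices of Ricci flows}
The next proposition is the only place where the evolution equation is used, apart from the standard lower bound on $R$.
Its estimate on $\Ric$ is due to Wang \cite{Wan12}, see also \cite[Lemma 6.1]{BZ17}.

\begin{Proposition} \label{Prop:slice}
For any $A < \infty$ there are $\mathbf A$ and $C$, depending only on $n$ and $A$, with the following property.
If $(M,(g_t)_{t \in [-1/2,0]})$ is a closed Ricci flow with $|R| \le \rho$, where $0 < \rho \le A$, and $\nu[g_{-1/2},2] \ge -A$, then $(M,g_0) \in \MM(C\sqrt\rho)$.
\end{Proposition}

\begin{proof}
By monotonicity, $\mu[g_0,\tau] \ge -A$ for $\tau \le 1$.
Given $\phi$ with $\Vert\phi\Vert_{L^2} = 1$, the choice $\tau^{-1} = \int (|\nabla\phi|^2 + \phi^2)$ yields
\[ \int \phi^2 \log \phi^2 \le \frac n2 \log \int (|\nabla \phi|^2 + \phi^2) + C. \]
This is equivalent to (A1), see \cite{BCLS95} and also \cite{Zha07}.

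By backward pseudolocality \cite[Theorem 1.5]{BZ17} there is a $c = c(n,A) > 0$ such that, for every $x$ and $r := c\,\rr(x)$,
\[ |{\Rm}| \le r^{-2} \qquad \text{on} \qquad B_{g_0}(x,r) \times [-r^2,0]. \]
So (A2) follows from Shi's estimates.
For (A3), rescale this neighborhood to unit size, so that $|R| \le \rho r^2$.
In exponential coordinates at $(x,0)$, the metric and its derivatives are uniformly controlled on a parabolic neighborhood of definite size.
Integrating $(\partial_t - \Delta) R = 2|{\Ric}|^2$ against a fixed cutoff function gives $\iint |{\Ric}|^2 \le C\rho r^2$ on a smaller neighborhood.
Since $(\partial_t - \Delta)|{\Ric}|^2 \le C |{\Ric}|^2$ there, the mean value inequality gives $|{\Ric}|^2(x,0) \le C\rho r^2$.
In the original scale this reads $|{\Ric}|(x,0) \le C\sqrt\rho \, r^{-1}$.
\end{proof}

\subsection{Weighted manifolds and their limits}
For a closed weighted manifold $(M^n,g,\mm = e^{-W}dg)$ and $N > n$ let
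\[ \Ric_N = \Ric + \nabla^2 W - \tfrac1{N-n} \, dW \otimes dW. \]
Suppose that $\Ric_N \ge -\kappa g$, where $\kappa > 0$ and $N \le n+1$.
In the following, $\Delta$ and harmonicity refer to the weighted Laplacian.
\begin{enumerate}[label=(W\arabic*)]
\item \emph{Volume comparison} \cite{Qia97}.
In polar coordinates, the density of $\mm$ divided by $\sinh^{N-1}(t \sqrt{\kappa/(N-1)})$ is non-increasing in the radius $t$, up to the cut locus.
Hence $\mm(B(x,r)) \le e^{\kappa r^2}(r/s)^N \mm(B(x,s))$ for $s \le r$.
\item \emph{Local estimates} \cite{Jia14,Raj12,MN19}.
Let $\kappa r^2 \le 1$, $B = B(x,r)$ and $2B = B(x,2r)$.
If $u$ is harmonic on $2B$ and $h \in H^1(2B)$, then for $C = C(n)$
\begin{gather*}
\sup_B |\nabla u| \le \frac Cr \sup_{2B} |u|, \qquad \sup_B |\nabla u|^2 \le C \fint_{2B} |\nabla u|^2, \\
\fint_B \Big| h - \fint_B h \Big|^2 \le C r^2 \fint_{2B} |\nabla h|^2.
\end{gather*}
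There is a cutoff function $0 \le \phi \le 1$, supported in $2B$, with $\phi = 1$ on $B$ and $r|\nabla\phi| + r^2|\Delta\phi| \le C$.
The factor $2$ may be replaced by any other fixed factor greater than $1$.
\end{enumerate}

We need four properties of limits, which extend results of Cheeger and Colding \cite{CC96}.
They are phrased in terms of $\RCD$ spaces, whose definition we will not otherwise use.
Limits are taken in the pointed measured Gromov--Hausdorff sense, and products are products of metric measure spaces.
\begin{enumerate}[label=(L\arabic*)]
\item \emph{Compactness} \cite{EKS15,GMS15}.
Consider pointed weighted manifolds with $\Ric_{N_i} \ge -\kappa_i$, $N_i \to n$, $\kappa_i \to 0$ and $\mm_i(B_1)$ bounded above and away from $0$.
Then a subsequence converges to an $\RCD(0,n)$ space $(X,d,\mm,q)$.
The class of $\RCD(0,N)$ spaces is closed under limits, and on such a space $r^{-N}\mm(B(x,r))$ is non-increasing in $r$.
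\item \emph{Splitting} \cite{Gig13}.
An $\RCD(0,N)$ space that contains a line is a product $\IR \times Z$, where $Z$ is a point or an $\RCD(0,N-1)$ space.
\item \emph{Cones} \cite{DG16}.
If $r^{-N}\mm(B(x,r))$ is constant for $r \in (0,\infty)$ on an $\RCD(0,N)$ space, then the space is a metric cone with vertex $x$.
\item \emph{Splitting maps}.
In the setting of (L1), consider harmonic maps $u_i : B_{D_i} \to \IR^k$ with $D_i \to \infty$ and $u_i(q_i) = 0$.
Call them a \emph{splitting sequence} if $G(u_i) \to I$ locally in $L^1$.
If $X = \IR^k \times Z$ and $q \in \{0\} \times Z$, then the projection to $\IR^k$ is the locally uniform limit of a splitting sequence \cite[Proposition 4.12]{AH18}.
Conversely, every splitting sequence subconverges locally uniformly to the projection of such a product, by \cite[Theorem 4.4]{AH18} and by \cite[Lemma 1.21]{ABS19} with its proof.
\end{enumerate}

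\section{Comparison geometry under an a priori assumption} \label{sec:apriori}

\subsection{The conformal change}
We work under the following a priori assumption, which is removed in section~\ref{sec:main}.

\begin{Definition}
A manifold $(M,g) \in \MM(\eps)$ is \emph{$\eps$-controlled} if
\begin{equation} \label{eq:morrey}
\int_{B(x,r)} |{\Ric}| \le \eps \, r^{n-1} \qquad \text{for all } x \in M, \ 0 < r \le 1.
\end{equation}
\end{Definition}

Both conditions improve under magnification.
If $0 < s \le 1$ and $g$ is in $\MM(\eps)$, or is $\eps$-controlled, then $s^{-2}g$ is in $\MM(s\eps)$, or is $s\eps$-controlled, and $\rr$ is replaced by $\min\{\rr/s,1\}$.

The Sobolev inequality (A1) has two standard consequences \cite[Chapters 3, 5]{SC02}.
We have $|B(x,r)| \ge c r^n$ for $r \le 1$, and the heat kernel of the fixed metric $g$ satisfies the mean value inequality
\begin{equation} \label{eq:mv}
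H_t(x,y) \le C t^{-1-n/2} \int_{t/2}^t \int_{B(y,\sqrt t)} H_s(x,z) \, dz \, ds \qquad (t \le 1).
\end{equation}

\begin{Lemma}[conformal change, cf.\ \cite{CMT23}] \label{Lem:conf}
There is an $\eps_1 > 0$ with the following property.
If $(M,g)$ is $\eps$-controlled and $\eps \le \eps_1$, then there is a smooth function $0 \le f \le C\eps$ such that
\[ (M, \ov g, \ov\mm) := (M, e^{2f} g, e^{2f} dg) \]
satisfies $\Ric_N \ge -C\eps \, \ov g$ for $N = n + C\eps$.
\end{Lemma}

\begin{proof}
Multiply (\ref{eq:mv}) by $|{\Ric}|(y)$ and integrate in $y$.
By Fubini's Theorem and (\ref{eq:morrey}) we get $e^{t\Delta}|{\Ric}| \le C\eps t^{-1/2}$ for $t \le 1$.
By the maximum principle, $e^{t\Delta}|{\Ric}| \le C\eps$ for $t \ge 1$.
Choose a smooth $V$ with $|{\Ric}| \le V \le |{\Ric}| + \eps$ and let $\psi = \int_0^\infty e^{-t} e^{t\Delta} V \, dt$.
Then $\psi - \Delta\psi = V$ and $0 \le \psi \le \kappa := C\eps$.
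Set
\[ f := 2\kappa \log (1 + \psi/\kappa), \qquad N := n + 2n^2\kappa. \]
Since $1 \le 1 + \psi/\kappa \le 2$, we have $0 \le f \le 2\kappa$ and
\[ -\Delta f = \frac{2(V - \psi)}{1 + \psi/\kappa} + \frac{|\nabla f|^2}{2\kappa} \ge V - 2\kappa + \frac{|\nabla f|^2}{2\kappa}. \]
The weight of $\ov\mm$ relative to $d\ov g$ is $W = (n-2)f$.
The usual formulas for a conformal change give
\[ \Ric_N = \Ric_g - (\Delta f) \, g - \frac{(n-2)(N-2)}{N-n} \, df \otimes df. \]
If $n^2\kappa \le 1$, then the last coefficient is at most $1/2\kappa$.
So $\Ric_N \ge -2\kappa g \ge -2\kappa \ov g$.
\end{proof}

We fix $\eps_1$ so small that $C\eps_1 \le 1/10$ in the lemma.
The weighted Laplacian of $(M,\ov g,\ov\mm)$ is $e^{-2f}\Delta$, so it has the same harmonic functions as $g$.
Hence the estimates (W2) hold for $g$ itself, for radii up to a fixed multiple of $\eps^{-1/2}$ that exceeds $1$.
By (W1), a ball of radius $D$ can be covered by $C(D)$ unit balls.
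Write
\[ \Theta(x,r) := |B(x,r)| / (\omega_n r^n). \]

\begin{Lemma}[almost monotonicity] \label{Lem:BG}
If $(M,g)$ is $\eps$-controlled and $\eps \le \eps_1$, then $\Theta(x,r) \le e^{C\eps} \Theta(x,s)$ for $0 < s \le r \le 2$.
In particular, $c \le \Theta(x,r) \le e^{C\eps}$ for $r \le 2$.
\end{Lemma}

\begin{proof}
For $\frac12 \le s \le r \le 2$ this follows from Lemma~\ref{Lem:conf} and (W1), because $B(x,r) \subset B_{\ov g}(x,e^{C\eps}r)$ and $B_{\ov g}(x,s) \subset B(x,s)$.
Applying this case to $r^{-2}g$, we get $\Theta(x,r) \le e^{C\eps r}\Theta(x,s)$ for $r/2 \le s \le r \le 1$.
Now multiply these inequalities along a geometric sequence of radii.
\end{proof}

\subsection{Smooth convergence and $\eps$-regularity} \label{subsec:smooth}
By (W1) and the lower volume bound, any sequence of pointed $\eps_1$-controlled manifolds has a subsequence that converges to a proper length space $(X,d,\mm,q)$.

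Suppose more generally that manifolds $(M_i,g_i,q_i)$ in $\MM(\eps_i)$ converge to such a space.
Along a subsequence, the functions $\rr$ converge to a $1$-Lipschitz function on $X$, which we also call $\rr$.
We call the points of $\RR := \{\rr > 0\}$ \emph{regular} and the other points \emph{singular}.
Near a regular point we have uniform bounds on all derivatives of the curvature by (A2), and on the injectivity radius by \cite{CGT82}.
So by the local Cheeger--Gromov compactness theorem, $\RR$ carries a smooth metric $g$ that locally induces $d$ and $\mm$, and the convergence is smooth on $\RR$.
That is, there are open embeddings $\Phi_i : U_i \to M_i$ of sets exhausting $\RR$ that are uniformly close to the Gromov--Hausdorff approximations and satisfy $\Phi_i^* g_i \to g$ in $C^\infty_{\mathrm{loc}}$.

If $s < \rr(x)$, then $B(x,s) \subset \RR$ and $|{\Rm}| < s^{-2}$ on this ball.
Conversely, curvature bounds on compact balls in $\RR$ carry over to $M_i$.
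Therefore $\rr = \min\{\rrm,1\}$ holds on $X$ as well.
If $\eps_i \to 0$, then $\Ric_g = 0$ by (A3).

\begin{Lemma}[point picking] \label{Lem:pick}
Let $(M,g)$ be closed, and let $\Sigma$ be a relatively closed subset of $B(x,\eta)$ that contains $x$.
Then there is a $y \in \Sigma$ with $\rr(y) \le \rr(x)$ such that the ball $B := B\big(y, \frac{\eta}{2\rr(x)} \rr(y)\big)$ lies in $B(x,\eta)$ and $\rr \ge \rr(y)/2$ on $\Sigma \cap B$.
\end{Lemma}

\begin{proof}
Let $y$ minimize $\rr/(\eta - d(x,\cdot))$ on $\Sigma$.
Comparison with $x$ shows that $\rr(y) \le \rr(x)$ and that the radius of $B$ is at most $\frac12(\eta - d(x,y))$.
So $\eta - d(x,\cdot) \ge \frac12(\eta - d(x,y))$ on $B$, and the claim follows from minimality.
\end{proof}

\begin{Lemma}[$\eps$-regularity] \label{Lem:epsreg}
There is a $\delta_0 \in (0,\eps_1]$ with the following property.
If $(M,g)$ is $\delta_0$-controlled, $r \le 1$ and $\Theta(x,r) > 1 - \delta_0$, then $\rr(x) > \delta_0 r$.
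\end{Lemma}

\begin{proof}
By scaling we may take $r = 1$.
If the lemma fails, there are $\eps_i$-controlled manifolds, $\eps_i \to 0$, with $\Theta(x_i,1) \to 1$ and $\rr(x_i) \to 0$.
Choose $y_i$ by Lemma~\ref{Lem:pick}, for $\eta_i = \sqrt{\rr(x_i)}$ and $\Sigma = B(x_i,\eta_i)$.
As $B(y_i,1+\eta_i) \supset B(x_i,1)$, Lemma~\ref{Lem:BG} gives $\inf_{s \le 1}\Theta(y_i,s) \to 1$.
Rescale so that $\rr(y_i) = 1/2$.
Then $\rr \ge 1/4$ on larger and larger balls about $y_i$.
A subsequential limit is a complete Ricci flat manifold with Euclidean volume growth, and hence is $\IR^n$.
So $\rr(y_i) \to 1$, a contradiction.
\end{proof}

\subsection{Model spaces}
A \emph{null sequence} is a sequence of pointed, oriented, $\eps_i$-controlled manifolds with $\eps_i \to 0$.
A \emph{model space} is a limit $(X,d,\mm,\rr)$ of a null sequence.
In a null sequence the functions $f$ of Lemma~\ref{Lem:conf} tend to $0$ uniformly, so (L1) and (L4) apply to the metrics $g_i$ themselves.
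Moreover, $|{\Ric}| \to 0$ locally in $L^1$ by (\ref{eq:morrey}).

For a harmonic map $u$, Bochner's formula reads
\begin{equation} \label{eq:bochner}
\Delta G_{ab} = 2\langle \nabla^2 u^a, \nabla^2 u^b \rangle + 2\Ric(\nabla u^a, \nabla u^b).
\end{equation}
Integrating against a cutoff function from (W2), we obtain, for fixed $D$ and large $i$,
\begin{equation} \label{eq:hess}
\int_{B_D} |\nabla^2 u^a|^2 \le C(D) \int_{B_{2D}} \big( |G_{aa} - 1| + |{\Ric}| \, G_{aa} \big).
\end{equation}
Thus for a splitting sequence, $|\nabla u_i|$ is locally bounded by (W2), and $\nabla^2 u_i \to 0$ locally in $L^2$.

A model space is an $\RCD(0,n)$ space.
Its volume ratios $\Theta(x,r) := \mm(B(x,r))/(\omega_n r^n)$ lie in $[c,1]$ for $r \le 1$, by Lemma~\ref{Lem:BG}.
We denote their limit as $r \to 0$ by $\theta(x)$.
A \emph{blow-up} at $x$ is a limit of the spaces $(X, s^{-1}d, s^{-n}\mm, \min\{\rr/s,1\}, x)$ along a sequence $s \to 0$.
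By a diagonal argument it is again a model space, and its volume ratio at the basepoint is identically $\theta(x)$.

\begin{Lemma} \label{Lem:model}
Let $X$ be a model space.
\begin{enumerate}[label=(\alph*)]
\item A point $x$ is regular if and only if $\theta(x) = 1$.
\item If $X = \IR^k \times Z$, where $Z$ is an $\RCD(0,n-k)$ space, and $z$ is an interior point of a minimizing geodesic in $Z$, then every blow-up at $(a,z)$ splits off $\IR^{k+1}$.
\item $\RR$ is dense in $X$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Assertion (a) follows from Lemma~\ref{Lem:epsreg}.
In (b), the blow-up is $\IR^k \times Z'$, where $Z'$ contains a line, so (L2) applies.

If (c) fails, then $\rr$ vanishes on a ball, and a blow-up at its center is a model space with $\rr \equiv 0$.
Among all model spaces with $\rr \equiv 0$, choose one that splits off a Euclidean factor of maximal dimension.
By (b) the other factor is a point.
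So by the volume bounds this space is $\IR^n$, and its measure is $\theta$ times Lebesgue measure for some $0 < \theta \le 1$.
By (a) it suffices to show that $\theta = 1$.

Take a splitting sequence $u_i$ that converges to the identity of $\IR^n$, and let $J_i$ be its oriented Jacobian.
Locally, $J_i^2 = \det G(u_i) \to 1$ in $L^1$ and $\nabla J_i \to 0$ in $L^2$.
By the Poincar\'e inequality, a subsequence of $J_i$ tends to one of the constants $\pm 1$ locally in $L^1$.
For large $i$ we have $|u_i| > 1$ on $\partial B_2$, so $u_i|_{B_2}$ has a degree $d_i \in \mathbb Z$ over the unit ball.
If $\phi$ is a smooth function of integral $1$ supported in the unit ball, then
\[ d_i = \int_{B_2} (\phi \circ u_i) \, J_i \longrightarrow \pm\theta. \]
So $\theta$ is an integer, and $\theta = 1$.
\end{proof}

\section{Singular cones have codimension at least 4} \label{sec:codim}

\subsection{Statement of the results}
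The goal of this section is the following fact.

\begin{Proposition} \label{Prop:cone}
Let $X$ be a model space, and let $\mathcal V$ be the set of singular points $x$ for which $\Theta(x,\cdot)$ is constant on $(0,\infty)$.
If $\mathcal V \ne \emptyset$, then $\mathcal V$ is isometric to a subset of $\IR^k$ for some $0 \le k \le n-4$.
\end{Proposition}

The main step is:

\begin{Proposition} \label{Prop:two}
A model space that splits off $\IR^{n-2}$ has no singular points.
\end{Proposition}

\subsection{Slicing}
Throughout this subsection $(M_i,g_i,q_i)$ is a null sequence.
If the distributional Laplacian of a function $h$ is a measure, then $|\Delta h|$ denotes its total variation measure.

\begin{Lemma}[Liouville property] \label{Lem:liou}
Let $h_i$ be locally Lipschitz functions on $B_{D_i}$, where $D_i \to \infty$.
Suppose that for some $C'$ and every $D \ge 1$
\[ |\Delta h_i|(B_D) \to 0, \qquad \limsup_{i \to \infty} \, \sup_{B_D} |h_i| \le C' D^{1/2}. \]
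Then $h_i - \fint_{B_1} h_i \to 0$ locally in $L^2$.
\end{Lemma}

\begin{proof}
Fix $D \ge 1$ and $L \ge 2D$.
Let $\tilde h_i$ minimize the Dirichlet energy in $h_i + H^1_0(B_L)$.
It is harmonic, and by truncation we may assume that $|\tilde h_i| \le \sup_{B_L}|h_i|$.
Hence
\[ \int_{B_L} |\nabla(h_i - \tilde h_i)|^2 = \int_{B_L} \langle \nabla h_i, \nabla(h_i - \tilde h_i) \rangle \le 2 \sup_{B_L}|h_i| \cdot |\Delta h_i|(B_L) \to 0. \]
By (W2), $|\nabla\tilde h_i| \le CC'L^{-1/2}$ on $B_D$ for large $i$.
As $L$ is arbitrary, $\nabla h_i \to 0$ locally in $L^2$.
Now apply the Poincar\'e inequality.
\end{proof}

For a harmonic map $u$ into $\IR^k$, where $k \le n$, and for $1 \le \ell \le k$, set
\[ \ov G(x,r) := \fint_{B(x,r)} G(u), \qquad w_\ell(u) := |du^1 \wedge \dots \wedge du^\ell| = \sqrt{\det G_{[\ell]}}. \]
Here the subscript $[\ell]$ denotes the upper left $\ell \times \ell$ block.
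A number is \emph{dyadic} if it is an integer power of $2$.

\begin{Lemma}[criterion for splitting] \label{Lem:crit}
Let $v_i : B_{D_i} \to \IR^k$ be harmonic, with $D_i \to \infty$ and $v_i(q_i) = 0$.
Assume that for every dyadic $D \ge 1$:
\begin{enumerate}[label=(\roman*)]
\item $\ov G(q_i,1) = I$, and $\ov G(q_i,D) \le D^{1/n} I$ for large $i$.
\item $|\Delta w_\ell(v_i)|(B_D) \to 0$ for $\ell = 1,\ldots,k$.
\end{enumerate}
Then $v_i$ is a splitting sequence.
\end{Lemma}

\begin{proof}
By (i) and (W2), $|\nabla v_i| \le CD^{1/2n}$ on $B_D$ for large $i$.
So all $G_{ab}$ and $w_\ell$ satisfy the growth condition of Lemma~\ref{Lem:liou}, and $\nabla^2 v_i$ is locally bounded in $L^2$ by (\ref{eq:hess}).
We show by induction on $\ell$ that $G_{[\ell]} \to I$ locally in $L^1$.

Assume this for $\ell - 1$, and let $a < \ell$.
By (\ref{eq:hess}), $\nabla^2 v_i^a \to 0$ locally in $L^2$.
So $\Delta G_{a\ell} \to 0$ locally in $L^1$, by (\ref{eq:bochner}) and the Cauchy--Schwarz inequality.
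As $G_{a\ell}$ has mean $0$ on $B_1$, Lemma~\ref{Lem:liou} gives $G_{a\ell} \to 0$.
It follows that $w_\ell^2 - G_{\ell\ell} \to 0$ locally in $L^1$.
By (ii) and Lemma~\ref{Lem:liou}, $w_\ell$ is asymptotically constant, and therefore so is $G_{\ell\ell}$.
Its mean on $B_1$ is $1$, so $G_{\ell\ell} \to 1$.
\end{proof}

\begin{Lemma}[slicing, cf.\ \cite{CN15}] \label{Lem:slicing}
Let $u_i$ be a splitting sequence with values in $\IR^{n-2}$.
Then there are sets $\mathcal B_i \subset \IR^{n-2}$, of outer measure tending to $0$, with the following property.
If $y_i \in B_2$ and $u_i(y_i) \notin \mathcal B_i$, and if $r_i \to 0$ is dyadic, then there are invertible matrices $T_i$ such that $T_i(u_i - u_i(y_i))$ is a splitting sequence on $(M_i, r_i^{-2}g_i, y_i)$.
\end{Lemma}

\begin{proof}
\emph{Step 1. The measure $\xi_i := \sum_\ell |\Delta w_\ell(u_i)|$ satisfies $\xi_i(B_3) \to 0$.}

Let $\omega = du_i^1 \wedge \dots \wedge du_i^\ell$, so that $w_\ell = |\omega|$.
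For the connection Laplacian we have $\Delta \, du_i^a = \Ric(\nabla u_i^a,\cdot)$.
Hence $|\Delta\omega| \le C(|\nabla^2u_i|^2 + |{\Ric}|)$ on $B_6$, and this tends to $0$ in $L^1(B_6)$.
By Kato's inequality, $\Delta w_\ell + |\Delta\omega|$ is a non-negative measure.
Testing it with a cutoff function $\phi$ for $B_3 \subset B_6$, we find that its mass on $B_3$ is at most
\[ \int (w_\ell - 1)\Delta\phi + \int \phi \, |\Delta\omega| \longrightarrow 0. \]
This proves the claim.

Choose $\eta_i \to 0$ with $\xi_i(B_3)/\eta_i \to 0$.
From now on $\ov G$ refers to $u_i$, the point $x$ lies in $B_2$, and the radii $r,s \le 1$ are dyadic.
Call a pair $(x,r)$
\begin{itemize}
\item \emph{light} if $\xi_i(B(x,s)) \le \eta_i s^{n-2} \sqrt{\det \ov G(x,s)}$ for all $s \in [r,1]$;
\item \emph{doubling} if $\ov G(x,s) \le 2^{1/n} \, \ov G(x,s/2)$ for all $s \in (r,1]$.
\end{itemize}
For fixed $r$ we have $\ov G(x,r) \to I$ uniformly in $x$.
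So for fixed $r$ and large $i$, every pair $(x,r)$ is light and doubling.
If $(x,r)$ is doubling and $i$ is large, then $\ov G(x,r)$ is positive definite and
\begin{equation} \label{eq:doubling}
\ov G(x,Dr) \le D^{1/n} \, \ov G(x,r) \qquad \text{for dyadic } 1 \le D \le 1/r.
\end{equation}
In this case we write $\ov G(x,r) = LL^t$, where $L$ is lower triangular with positive diagonal.

\medskip
\emph{Step 2. If $(x_i,r_i)$ is light and doubling and $r_i \to 0$, then $v_i := r_i^{-1}L_i^{-1}(u_i - u_i(x_i))$ is a splitting sequence on $(M_i,r_i^{-2}g_i,x_i)$.}

We check the assumptions of Lemma~\ref{Lem:crit}.
Assumption (i) is (\ref{eq:doubling}).
Since $L_i$ is triangular, $w_\ell(v_i) = (\det \ov G_{[\ell]}(x_i,r_i))^{-1/2} \, w_\ell(u_i)$, where the left side is computed in the rescaled metric.
Since $|\nabla u_i| \le C$ on $B_3$, we have $\det\ov G \le C \det\ov G_{[\ell]}$.
So in the rescaled metric, the mass of $|\Delta w_\ell(v_i)|$ on the ball of radius $D$ about $x_i$ is at most
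\[ \frac{r_i^{2-n} \, \xi_i(B(x_i,Dr_i))}{\sqrt{\det\ov G_{[\ell]}(x_i,r_i)}} \le C\eta_i D^{n-2} \sqrt{\frac{\det\ov G(x_i,Dr_i)}{\det\ov G(x_i,r_i)}} \le C\eta_i D^{n-1} \longrightarrow 0. \]
This is assumption (ii).

\medskip
\emph{Step 3. For large $i$, if $(x,r)$ is light, then $(x,r/2)$ is doubling.}

Otherwise there are counterexamples $(x_i,r_i)$ for infinitely many $i$.
Choose them with $r_i$ maximal.
Then $r_i \to 0$.
The pair $(x_i,2r_i)$ is light and is not a counterexample, so $(x_i,r_i)$ is doubling.
By Step 2,
\[ L_i^{-1} \, \ov G(x_i,r_i/2) \, (L_i^{-1})^t \longrightarrow I. \]
Thus $\ov G(x_i,r_i) \le 2^{1/n}\ov G(x_i,r_i/2)$ for large $i$.
So $(x_i,r_i/2)$ is doubling, a contradiction.

\medskip
\emph{Step 4. Conclusion.}

Let $S_i$ be the set of $x \in B_2$ for which some pair $(x,r)$ is not light, and put $\mathcal B_i := u_i(S_i)$.
Points outside $S_i$ have the asserted property by Steps 2 and 3.
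For $x \in S_i$ let $r_x$ be the largest radius for which $(x,r_x)$ is not light.
For large $i$ we have $r_x \le 1/16$, and $(x,r_x)$ is doubling by Step 3.
So (\ref{eq:doubling}) and (W2) give $|\nabla(L^{-1}u_i)| \le C$ on $B(x,8r_x)$.
Hence $L^{-1}u_i$ maps $B(x,5r_x)$ into a ball of radius $Cr_x$.
The inequality defining lightness fails at $s = r_x$, so
\[ |u_i(B(x,5r_x))| \le C r_x^{n-2} \det L \le C\eta_i^{-1} \xi_i(B(x,r_x)). \]
By the Vitali covering lemma, $|\mathcal B_i| \le C\eta_i^{-1}\xi_i(B_3) \to 0$.
\end{proof}

\subsection{Proof of the results}

\begin{proof}[Proof of Proposition~\ref{Prop:two}]
We begin with an observation about any splitting sequence $u_i \to u$.
By elliptic estimates, $u_i \circ \Phi_i \to u$ smoothly on $\RR$, where $u$ is a submersion.
So the implicit function theorem gives:
\begin{itemize}
\item[$(*)$] If $U \Subset \RR$ is a neighborhood of $x$, then $u_i(\Phi_i(U))$ contains a fixed ball about $u(x)$ for large $i$.
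\end{itemize}

Suppose that $X = \IR^{n-2} \times Z$ has a singular point $q$, and take $q$ as the basepoint.
Let $u_i$ be a splitting sequence that converges to the projection, and let $\mathcal B_i$ be as in Lemma~\ref{Lem:slicing}.
As $\RR$ is dense, $(*)$ yields points $x_i \to q$ with $u_i(x_i) \notin \mathcal B_i$.
We have $\rr(x_i) \to \rr(q) = 0$.

Apply Lemma~\ref{Lem:pick}, with $\eta = 1$, to the level set of $u_i$ through $x_i$.
This gives points $y_i \in B_2$ on the same level set.
Choose dyadic $r_i$ with $2\rr(y_i) \le r_i < 4\rr(y_i)$, and pass to $(M_i,r_i^{-2}g_i,y_i)$.
By Lemma~\ref{Lem:slicing}, $v_i = T_i(u_i - u_i(y_i))$ is a splitting sequence there.
In the rescaled metrics,
\[ \tfrac14 < \rr(y_i) \le \tfrac12 \qquad \text{and, locally,} \qquad \rr \ge \tfrac18 \ \text{ on } \ v_i^{-1}(0). \]
By (L4), a subsequence converges to a model space $X' = \IR^{n-2} \times Z'$, with $v_i$ converging to the projection and $y_i$ to a point $(0,z)$.

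The density $\theta$ is invariant under translations.
So by Lemma~\ref{Lem:model}(a), the regular part of $X'$ is $\IR^{n-2} \times \Omega$ for an open set $\Omega \ni z$.
By $(*)$, every point of $\{0\} \times \Omega$ is a limit of points of $v_i^{-1}(0)$.
Hence $\rr \ge 1/8$ on $\{0\} \times \Omega$, and so $\Omega$ is also closed.
As $Z'$ is connected, $\Omega = Z'$.
Thus $X'$ is a complete, smooth, Ricci flat product of $\IR^{n-2}$ with a surface, and it is therefore flat.
So $\rr \equiv 1$ on $X'$, which contradicts $\rr(y_i) \le 1/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:cone}]
Suppose that $\mathcal V \ne \emptyset$.
By (L2) we can write $X = \IR^k \times Z$, where $Z$ contains no line.
By Proposition~\ref{Prop:two} we have $k \le n-3$.
So $Z$ is not a point, by the volume bounds, and it is an $\RCD(0,n-k)$ space.

Let $(a,z) \in \mathcal V$ and $F(s) = s^{k-n}\mm_Z(B(z,s))$.
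By Fubini's Theorem, $\Theta((a,z),r)$ is an average of $F(\lambda r)$ over $0 < \lambda \le 1$, with a weight independent of $r$.
Since $F$ is monotone, it must be constant.
By (L3), $Z$ is a cone with vertex $z$.
If $Z$ had a second vertex $z'$, we could dilate the ray from $z$ through $z'$ about $z'$ by larger and larger factors, and obtain a line in the limit.
Hence $\mathcal V \subset \IR^k \times \{z\}$.

It remains to exclude $k = n-3$.
Every point of $Z \setminus \{z\}$ is an interior point of a ray.
By Lemma~\ref{Lem:model}(b) and Proposition~\ref{Prop:two}, blow-ups at points of $\IR^{n-3} \times (Z \setminus \{z\})$ are smooth.
So these points have $\theta = 1$ and are regular.
Thus $Z \setminus \{z\}$ is a smooth Ricci flat $3$-manifold, and so it is flat.
By the law of cosines, $\nabla^2 d^2(z,\cdot) = 2g$ on it, so the link of $Z$ is a closed surface of curvature $1$.
The link is orientable, because relatively compact open subsets of $\RR$ embed in the oriented manifolds $M_i$.
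So each of its components is a unit sphere.
It follows that $\theta(a,z) \ge 1$, and $(a,z)$ is regular.
This is a contradiction.
\end{proof}

\section{Proof of the main theorems} \label{sec:main}

\subsection{The volume estimate under the a priori assumption}
On an $\eps_1$-controlled manifold put $\Theta^*(x,r) := \inf_{s \le r}\Theta(x,s)$.
This quantity lies in $[0,1]$ and is non-increasing in $r$.
Lemma~\ref{Lem:BG}, applied to $r^{-2}g$, shows that
\begin{equation} \label{eq:star}
\Theta^*(x,r) \le \Theta(x,r) \le e^{Cr}\Theta^*(x,r) \qquad (r \le 1).
\end{equation}

\begin{Lemma}[covering] \label{Lem:cover}
There is a $C_0 = C_0(n)$ such that for every $0 < \lambda < 1$ there is a $0 < \delta < 1$ with the following property.
Let $(M,g)$ be oriented and $\eps_1$-controlled, let $x \in M$ and $0 < r \le \delta^2$.
Then the set of $y \in B(x,r)$ with
\begin{equation} \label{eq:pinch}
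\rr(y) \le \delta r, \qquad \Theta^*(y,\delta r) - \Theta^*(y,r/\delta) \le \delta
\end{equation}
can be covered by at most $C_0\lambda^{4-n}$ balls of radius $\lambda r$.
\end{Lemma}

\begin{proof}
Choose $C_0$ so that every set of diameter at most $2$ in $\IR^k$, $k \le n-4$, can be covered by at most $C_0\lambda^{4-n}$ balls of radius $\lambda/2$.
(If $n = 3$, take $C_0 = 1$.)
Suppose that there are counterexamples with $\delta_i \to 0$.
Then $(M_i,r_i^{-2}g_i,x_i)$ is a null sequence.
Along a subsequence, the sets in question converge in the Hausdorff sense to a non-empty compact subset of a model space.
By (\ref{eq:star}) and (\ref{eq:pinch}), this subset lies in $\mathcal V$.
By Proposition~\ref{Prop:cone}, it can be covered by at most $C_0\lambda^{4-n}$ balls of radius $\lambda/2$.
This gives the required cover for large $i$, a contradiction.
\end{proof}

\begin{Proposition} \label{Prop:vol}
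For any $0 < p < 4$ there is an $E_p < \infty$ such that the estimate of Theorem~\ref{Thm:static}(b) holds on every oriented, $\eps_1$-controlled manifold.
\end{Proposition}

\begin{proof}
Choose $\lambda$ with $2C_0\lambda^4 \le \lambda^p$, and take $\delta$ from Lemma~\ref{Lem:cover}.
It suffices to treat the case $r = 1$, $s = \lambda^J$, where $J \in \mathbb N$.
For $y \in B(x,1)$ with $\rr(y) < \lambda^J$, let $\mathcal I(y)$ be the set of $j \in \{0,\ldots,J-1\}$ for which $r = \lambda^j$ violates $r \le \delta^2$ or (\ref{eq:pinch}).

The size of $\mathcal I(y)$ is bounded in terms of $\lambda$ and $\delta$.
Indeed, $r \le \delta^2$ fails only for boundedly many small $j$, and $\rr(y) \le \delta r$ fails only for boundedly many large $j$.
The last condition fails boundedly often, because the intervals $[\delta\lambda^j,\lambda^j/\delta]$ have bounded overlap and $\Theta^*$ is monotone with values in $[0,1]$.

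Fix a set $\mathcal I$ and cover $\{y : \mathcal I(y) = \mathcal I\}$ inductively, starting with $B(x,1)$.
If $j \notin \mathcal I$, replace each ball of radius $\lambda^j$ by at most $C_0\lambda^{4-n}$ balls of radius $\lambda^{j+1}$, using Lemma~\ref{Lem:cover}.
If $j \in \mathcal I$, replace it by at most $C\lambda^{-n}$ such balls, using Lemma~\ref{Lem:BG}.
We end with at most $C(\lambda,\delta)(C_0\lambda^{4-n})^J$ balls of radius $\lambda^J$.
There are at most $2^J$ choices of $\mathcal I$, so
\[ |\{\rr < \lambda^J\} \cap B(x,1)| \le C(\lambda,\delta)(2C_0\lambda^4)^J \le C(\lambda,\delta)\lambda^{pJ}. \qedhere \]
\end{proof}

\subsection{Removal of the a priori assumption}

\begin{proof}[Proof of Theorem~\ref{Thm:static}]
Suppose first that $M$ is oriented.
Proposition~\ref{Prop:vol} for $p = 2$, together with a covering by unit balls, gives a constant $C_* \ge 1$ such that on every oriented, $\eps_1$-controlled manifold
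\begin{equation} \label{eq:L1}
\int_{B(x,r)} \rr^{-1} \le C_* r^{n-1} \qquad \text{for } r \le 2.
\end{equation}
Set $\eps_* := \eps_1/C_*$, and let $(M,g) \in \MM(\eps)$ with $\eps \le \eps_*$.

Since $M$ is smooth and compact, assertion (a) holds for all $x$ and all sufficiently small $r$.
Suppose that it holds for all $x$ and all $r \le t$, where $t \le 1$.
Then $t^{-2}g$ is $\eps_1$-controlled.
Apply (\ref{eq:L1}) to this metric, whose truncated curvature radius is at most $\rr/t$, and scale back.
By (A3) we obtain, for $r \le 2t$,
\[ \int_{B(x,r)} |{\Ric}| \le \eps \int_{B(x,r)} \rr^{-1} \le C_*\eps \, r^{n-1}. \]
By induction, (a) holds for all $r \le 1$.
So $g$ is $\eps_1$-controlled, and (b) follows from Proposition~\ref{Prop:vol}.

If $M$ is not orientable, then its orientation cover also lies in $\MM(\eps)$.
Indeed, $\rr$ lifts to the cover.
For (A1), let $\phi_1,\phi_2$ be the values of $\phi$ on the two sheets, and apply (A1) on $M$ to $(\phi_1^2 + \phi_2^2)^{1/2}$.
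Balls in the cover map onto balls in $M$, so (a) and (b) descend to $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Lp}]
By the maximum principle, $R \ge -n/(2(t+2))$.
So $|R| \le A + n$ on $[-3/2,0]$.
By the monotonicity of $\mu$, Proposition~\ref{Prop:slice} applies to the interval $[t-\frac12,t]$ for each $t \in [-1,0]$.
Hence $r_1^{-2}g_t \in \MM(\eps_*)$ for some $r_1 = r_1(n,A) \in (0,1]$.
Theorem~\ref{Thm:static} and a covering by balls of radius $r_1$ now give
\begin{equation} \label{eq:weak}
|\{\rrm < sr\} \cap B(x,r)| \le C(n,A,p,D) \, s^p r^n
\end{equation}
for $0 < p < 4$, $0 < r \le D$ and $0 < s \le 1$.
We also have $|B(x,r)| \le C(n,A,D)r^n$, by Lemma~\ref{Lem:BG}.
The theorem follows by using (\ref{eq:weak}) with an exponent in $(p,4)$ and integrating in $s$.
\end{proof}

\subsection{Convergence to a singular space}
It remains to show that short curves can avoid the singular set.

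\begin{Lemma}[curves that avoid high curvature] \label{Lem:avoid}
For any $D < \infty$ and $\sigma > 0$ there is a $C' < \infty$ with the following property.
Let $(M,g) \in \MM(\eps)$, $\eps \le \eps_*$, $\rr(x) \ge \sigma$ and $0 < s < \sigma/4$.
Then every $y \in B(x,D)$, outside a set of volume at most $C's$, is joined to $x$ by a curve in $\{\rr \ge s\}$ of length at most $e^{C\eps}d(x,y)$.
\end{Lemma}

\begin{proof}
By Theorem~\ref{Thm:static}(a) we may use the metric $\ov g$ of Lemma~\ref{Lem:conf}.
Minimizing $\ov g$-geodesics have the required length, so we must bound the set of endpoints of those that meet $\{\rr < s\}$.
The cut locus is a null set and can be ignored.

Let $\gamma : [0,t_1] \to M$ be a unit speed $\ov g$-geodesic from $x$, where $t_1$ is the smaller of $2D$ and the cut time.
Suppose that $\gamma$ meets $\{\rr < s\}$, and let $t_0$ be the first time at which $\rr = s$.
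As $\rr$ is $1$-Lipschitz also for $\ov g$, we have $t_0 - s \ge \sigma/2$ and $\rr \le 2s$ on $\gamma([t_0 - s,t_0])$.
By (W1), the polar density $\alpha$ of $\ov\mm$ along $\gamma$ satisfies
\[ \int_{t_0}^{t_1} \alpha \le \frac{C(D,\sigma)}{s} \int_{t_0-s}^{t_0} \alpha. \]
Integrate over the initial directions of all such $\gamma$.
The exceptional set then has volume at most
\[ C(D,\sigma) \, s^{-1} \, |\{\rr \le 2s\} \cap B(x,2D)|. \]
By Theorem~\ref{Thm:static}(b) for $p = 2$, this is at most $C's$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:compact}]
By Proposition~\ref{Prop:slice}, $(M_i,g^i_0) \in \MM(C\sqrt{\rho_i})$.
By Theorem~\ref{Thm:static}, there is an $r_0 = r_0(n,A) \in (0,1]$ such that the metrics $r_0^{-2}g_0^i$ are $\delta_0$-controlled.
If $\rho_i \to 0$, then for large $i$ we can take $r_0 = 1$.
Pass to a subsequence as in subsection~\ref{subsec:smooth}.
We obtain a limit $(X,d,\mm,q_\infty)$ with regular part $(\RR,g)$, which is Ricci flat if $\rho_i \to 0$.

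\emph{Volume estimates.}
The two-sided volume bounds for balls pass to the limit.
So does (\ref{eq:weak}), because the truncated curvature radii converge to $\min\{\rrm,1\}$; the case $sr > 1$ is covered by the upper volume bound.
In particular, $\mm(X \setminus \RR) = 0$, the set $\RR$ is dense, and the estimate in (a) holds.
By density and a diagonal choice, the maps $\Phi_i$ satisfy Definition~\ref{Def:conv}.
Lemma~\ref{Lem:epsreg}, applied to $r_0^{-2}g_0^i$, gives $Y$-regularity at scales less than $r_0$, with $Y = \max\{2,\omega_n^{-1}\}/\delta_0$.

\emph{The length metric.}
Fix $x \in \RR$ and $0 < \eps \le \eps_*$.
After a fixed rescaling, which does not change $\RR$, all $g_0^i$ lie in $\MM(\eps)$.
Apply Lemma~\ref{Lem:avoid} at points $x_i \to x$.
Along a subsequence, the sets of non-exceptional points converge in the Hausdorff sense to a compact set $F$, and $\mm(B(x,D) \setminus F) \le C's$.
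By the Arzel\`a--Ascoli Theorem, each $y \in F$ is joined to $x$ by a curve in $\{\rr \ge s\}$ of length at most $e^{C\eps}d(x,y)$.

Letting $s \to 0$ and $D \to \infty$, we see that the length metric $d_g$ of $(\RR,g)$ satisfies $d_g(x,y) \le e^{C\eps}d(x,y)$ for almost every $y \in \RR$.
Since $d_g = d$ locally, this holds for all $y \in \RR$.
As $\eps$ is arbitrary, $d_g = d|_\RR$.
So $\XX = (X,d,\RR,g)$ is a singular space.

\emph{Mildness.}
Suppose that $\rho_i \to 0$.
Then we can run the last argument without rescaling, with $\eps = C\sqrt{\rho_i} \to 0$.
It shows that almost every $y$ is joined to $x$ by a minimizing geodesic in $\RR$.
In other words, $\exp_x(\mathcal D)$ has full measure, where $\mathcal D \subset T_x\RR$ is the set of initial vectors of minimizing geodesics $[0,1] \to \RR$.

Let $Q_x$ be the set of $y \in \RR$ for which \emph{some} minimizing geodesic from $x$ to $y$ meets $X \setminus \RR$.
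It is closed in $\RR$ by the Arzel\`a--Ascoli Theorem.
If $\gamma \subset \RR$ is a minimizing geodesic from $x$, then no interior point $y$ of $\gamma$ lies in $Q_x$.
Indeed, any minimizing geodesic from $x$ to $y$, continued by the rest of $\gamma$, is minimizing.
So it is smooth at $y$, and it agrees with $\gamma$ by uniqueness for the geodesic equation.
Hence, up to a null set, $Q_x$ lies in the image under $\exp_x$ of
\[ \{ v \in \mathcal D : tv \notin \mathcal D \text{ for all } t > 1 \}. \]
This Borel set meets each ray from the origin at most once, so it is null.
Therefore $Q_x$ is null, which completes the proof.
\end{proof}

\begin{Remark} \label{Rem:sing}
Suppose that $\rho_i \to 0$.
Then $X$ is an $\RCD(0,n)$ space and $\mm$ is its $n$-dimensional Hausdorff measure.
By Deng's theorem \cite{Den25}, rescaled small balls vary uniformly continuously along compact parts of the interior of a minimizing geodesic.
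By volume convergence \cite{DG18}, the density $\theta$ is therefore continuous along that interior.
By Lemma~\ref{Lem:epsreg}, $\theta$ takes no values in $(1-\delta_0,1)$.
So a minimizing geodesic from any point $x \in X$ to a regular point lies in $\RR$, except possibly for $x$ itself.
This gives mildness for singular starting points too, with $Q_x = \emptyset$.
\end{Remark}

\end{document}
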